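\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\title[Derived equivalences of triangular matrix rings]
{Derived equivalences of triangular matrix rings arising from
orthogonal decompositions of bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\gL}{\Lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HH}{HH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
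\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\gL$ be the triangular matrix ring of two rings $R$, $S$ and a
bimodule $_RM_S$. Ladkani constructed derived equivalences that
interchange the diagonal entries of $\gL$ when $M$ is perfect over $S$.
We give a necessary and sufficient condition, over arbitrary rings, for
the existence of a derived equivalence that interchanges the diagonal
entries and induces an equivalence on each of them. The bimodule need
not be perfect on either side. It must be the direct sum of a part
perfect over $S$ and a part perfect over $R$, subject to the vanishing
of certain extension groups.

We also prove two converses to Ladkani's results, with no restriction on
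the form of the equivalence. His hypotheses are optimal among those that
involve only the module $M_S$. For finite dimensional algebras over an
algebraically closed field, $(R,S,M)$ is derived equivalent to
$(S,R,DM)$ for every $M$ if and only if $R$ or $S$ has finite global
dimension.
\end{abstract}

\maketitle

\section{Introduction}

Derived equivalences between triangular matrix rings go back to
reflection functors and the tilting modules that induce
them~\cite{APR}, and were studied for one-point extensions
in~\cite{BL}. The basic result for general rings is due to
Ladkani~\cite{Lad}. In this paper we extend it to bimodules that are
perfect on neither side, and prove several converses.

Given rings $R$, $S$ and a bimodule $_RM_S$, we write
\[
(R,S,M) = \begin{pmatrix} R & M \\ 0 & S \end{pmatrix}.
\]
Ladkani's theorem~\cite[Theorem~4.5]{Lad} states that if $T_S$ is a
tilting module, $M_S$ lies in the category $\per S$ of perfect
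complexes, and $\Ext^n_S(M,T)=0$ for $n>0$, then $(R,S,M)$ is derived
equivalent to $(\End_S(T),R,\Hom_S(M,T))$.

Related equivalences were obtained by Abe and Hoshino~\cite{AH}. The
theorem was extended to differential graded algebras by
Maycock~\cite{May}, and to tilting complexes glued along recollements by
Liu, Vit\'oria and Yang~\cite{LVY} and by Li~\cite{Li}. Soto~\cite{Soto}
gave a graded version for algebras of finite global dimension. Whenever
these results interchange the two diagonal entries, their assumptions
make $M$ perfect over one of them.

In Section~\ref{sec:glue} we give a construction that does not need
this. Call a decomposition of bimodules $M = M_1 \oplus M_2$
\emph{admissible} if $M_1 \in \per S$, $M_2 \in \per R^{\op}$ and
\[
\Ext^n_S(M_1,M_2) = 0 = \Ext^n_{R^{\op}}(M_2,M_1)
\qquad \text{for all $n \geq 0$}.
\]
Such a decomposition allows us to dualize $M_1$ over $S$ and $M_2$ over
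$R$ at the same time.

In Section~\ref{sec:main} we determine the resulting equivalences. The
categories $\per R$ and $\per S$ are both subcategories and quotients of
$\per \gL$, where $\gL=(R,S,M)$. For $\gL'=(S',R',M')$, we call an
equivalence $\per \gL' \to \per \gL$ a \emph{flip} if the two
compositions
\begin{gather*}
\per R' \to \per \gL' \to \per \gL \to \per R, \\
\per S' \to \per \gL' \to \per \gL \to \per S
\end{gather*}
are equivalences. Ladkani's equivalences are flips. In the main theorem
below, $(-)^*$ is the dual of a perfect complex with respect to its
ring, and $\Hom^n(X,Y)$ is the group of morphisms $X \to Y[n]$ in the
derived category.

\begin{thm*}
Let $R$, $S$ be rings, $M = M_1 \oplus M_2$ an admissible decomposition
of a bimodule $_RM_S$, and $U$, $T$ tilting complexes over $R$, $S$
respectively. Assume that
\[
E^n = \Hom^n_S(U \otimes_R M_1, T) \oplus
\Hom^n_{R^{\op}}(M_2 \otimes_S T^*, U^*)
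\]
vanishes for $n \neq 0$. Then the rings
\[
\begin{pmatrix} R & M \\ 0 & S \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} \End_S(T) & E^0 \\ 0 & \End_R(U) \end{pmatrix}
\]
are derived equivalent by a flip. Conversely, every triangular matrix
ring related to $(R,S,M)$ by a flip is obtained in this way.
\end{thm*}

Ladkani's theorem is the case where $M_2=0$, $U=R$ and $T$ is a module.
For finite dimensional algebras with duality $D$, the algebra $(S,R,DM)$
is called in~\cite{Lad} the \emph{mate} of $(R,S,M)$. We obtain the
following.

\begin{cor*}
Let $R$, $S$ be symmetric algebras and $M = M_1 \oplus M_2$ a finite
dimensional bimodule, with $M_1$ projective over $S$, $M_2$ projective
over $R$ and $\Hom_S(M_1,M_2) = 0 = \Hom_{R^{\op}}(M_2,M_1)$. Then
$(R,S,M)$ is derived equivalent to its mate.
\end{cor*}

Any two connected symmetric algebras, each with at least two simple
modules, admit such a bimodule of infinite projective dimension on both
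sides.

The next two sections concern arbitrary derived equivalences. The
hypotheses of the main theorem involve the left action of $R$, and
Section~\ref{sec:oneside} shows that this cannot be avoided.

\begin{thm*}
Let $S$ be a ring, $T_S$ a tilting module and $M_S$ a module. The rings
$(R,S,N)$ and $(\End_S(T),R,\Hom_S(N,T))$ are derived equivalent for
every ring $R$ and every bimodule $_RN_S$ with $N_S \simeq M \oplus T$
if and only if $M \in \per S$ and $\Ext^n_S(M,T)=0$ for all $n>0$.
\end{thm*}

Ladkani proved that a finite dimensional algebra $(R,S,M)$ is derived
equivalent to its mate when $R$ or $S$ has finite global dimension, and
gave a pair $R$, $S$ for which the conclusion
fails~\cite[Remark~4.10, Example~5.3]{Lad}. In Section~\ref{sec:mates}
we show that it fails for every pair not covered by his result.

\begin{thm*}
Let $R$, $S$ be finite dimensional algebras over an algebraically closed
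field. Then $(R,S,M)$ is derived equivalent to its mate for every finite
dimensional bimodule $M$ if and only if at least one of $R$, $S$ has
finite global dimension.
\end{thm*}

Section~\ref{sec:remarks} contains two remarks. The first shows that the
orthogonality of $M_1$ and $M_2$ cannot be dropped. The second describes
a question that we leave open, namely when a single given algebra is
derived equivalent to its mate by an equivalence of arbitrary form.

\section{The gluing construction}
\label{sec:glue}

Modules are right modules, and left $R$-modules are regarded as
$R^{\op}$-modules. We identify $\per R$ with the homotopy category of
bounded complexes of finitely generated projective modules. We write
$\Hom^{\bullet}$ for the complex of homomorphisms and $\Hom^* =
\bigoplus_n \Hom^n$. The thick subcategory generated by $X$ is denoted
$\langle X \rangle$, and ``generate'' always has this meaning. Thick
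subcategories of $\per R$ are idempotent complete, so a fully faithful
triangle functor defined on one has a thick essential image.

\subsection{Perfect complexes over triangular matrix rings}

Let $\gL=(R,S,M)$, with diagonal idempotents $e_R$, $e_S$. The functors
\[
i_! = - \otimes_R e_R\gL : \per R \to \per \gL, \qquad
j_! = - \otimes_S e_S\gL : \per S \to \per \gL
\]
are fully faithful, and
\[
\Hom^{\bullet}_{\gL}(i_!X, j_!Y) = 0, \qquad
\Hom^{\bullet}_{\gL}(j_!Y, i_!X) = \Hom^{\bullet}_S(Y, X \otimes_R M).
\]
For $X \in \per R$, $Y \in \per S$ and a chain map $g : Y \to X \otimes
M$, let $C(X,Y,g)$ be the cone of the corresponding map $j_!Y \to i_!X$.

Every perfect complex over $\gL$ has this form. Indeed, $M$ is a
nilpotent ideal, so each term is isomorphic to some $i_!P \oplus j_!Q$,
and the summands $i_!P$ form a subcomplex. The two components are
recovered by the functors
\[
\rho = - \otimes_{\gL} R, \qquad \sigma = (- \otimes_{\gL} S)[-1],
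\]
which send $C(X,Y,g)$ to $X$ and to $Y$ respectively. In the notation
of~\cite{Lad} they are $i^{-1}$ and $j^{\natural}[-1]$.

The following is the usual description of morphisms in a glued category,
compare~\cite{KL}.

\begin{lem} \label{l:les}
Let $Z = C(X,Y,g)$ and $Z' = C(X',Y',g')$. Define
\[
\Hom^*_R(X,X') \xrightarrow{g^{\#}} \Hom^*_S(Y, X' \otimes M)
\xleftarrow{g'_{\#}} \Hom^*_S(Y,Y')
\]
by $g^{\#}(\alpha) = (\alpha \otimes 1)g$ and $g'_{\#}(\beta) =
g'\beta$.
\begin{enumerate}
\item[(a)] There is a long exact sequence
\begin{multline*}
\dots \to \Hom^n_{\gL}(Z,Z') \xrightarrow{(\rho,\sigma)}
\Hom^n_R(X,X') \oplus \Hom^n_S(Y,Y') \\
\xrightarrow{g^{\#} - g'_{\#}} \Hom^n_S(Y, X' \otimes M) \to
\Hom^{n+1}_{\gL}(Z,Z') \to \cdots
\end{multline*}
\item[(b)] The functor $\rho$ is bijective on $\Hom^*_{\gL}(Z,Z')$ if
and only if $g'_{\#}$ is bijective. The functor $\sigma$ is bijective on
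it if and only if $g^{\#}$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
Write the elements of $\Hom^{\bullet}_{\gL}(Z,Z')$ as $2 \times 2$
matrices. Since the entry $\Hom^{\bullet}_{\gL}(i_!X, j_!Y'[1])$
vanishes, this complex is the cone, shifted by $-1$, of the chain map
inducing $g^{\#} - g'_{\#}$. This gives (a). The kernel of its
projection onto $\Hom^{\bullet}_R(X,X')$ is the shifted cone of the
chain map inducing $-g'_{\#}$, and likewise for the other projection.
This gives (b).
\end{proof}

Put $X^* = \Hom^{\bullet}_R(X,R)$ and $Y^* = \Hom^{\bullet}_S(Y,S)$. For
any bimodule $_RN_S$ there are natural isomorphisms
\begin{equation} \label{e:dual}
\Hom^{\bullet}_S(Y, X \otimes N) \simeq X \otimes_R N \otimes_S Y^*
\simeq \Hom^{\bullet}_{R^{\op}}(X^*, N \otimes Y^*).
\end{equation}
Thus $g$ corresponds to a map $g^{\vee} : X^* \to M \otimes Y^*$, and
$g^{\#}$ becomes composition with $g^{\vee}$,
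\begin{equation} \label{e:gvee}
\Hom^*_{R^{\op}}(X'^*, X^*) \to \Hom^*_{R^{\op}}(X'^*, M \otimes Y^*).
\end{equation}

\subsection{Admissible decompositions}

\begin{defn}
A decomposition of bimodules $M = M_1 \oplus M_2$ is \emph{admissible}
if $M_1 \in \per S$, $M_2 \in \per R^{\op}$, and
$\Hom^*_S(M_1,M_2) = 0 = \Hom^*_{R^{\op}}(M_2,M_1)$.
\end{defn}

Fix such a decomposition. For $X \in \per R$, the complex of $S$-modules
$X \otimes M_i$ lies in the thick subcategory generated by $(M_i)_S$.
The analogous statement holds for $M_i \otimes Y^*$ over $R^{\op}$.
Hence
\begin{equation} \label{e:orth}
\Hom^*_S(X \otimes M_1, X' \otimes M_2) = 0, \qquad
\Hom^*_{R^{\op}}(M_2 \otimes Y^*, M_1 \otimes Y'^*) = 0
\end{equation}
for all $X, X' \in \per R$ and $Y, Y' \in \per S$. For the same reason
we can choose $X^+ \in \per S$ and $Y^- \in \per R$ with
quasi-isomorphisms
\[
X^+ \to X \otimes M_1, \qquad (Y^-)^* \to M_2 \otimes Y^* .
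\]
Compose these with the inclusions of $M_1$ and $M_2$ in $M$, and
apply~\eqref{e:dual} to the second. We get maps $g_X : X^+ \to X \otimes
M$ and $h_Y : Y \to Y^- \otimes M$, and we put
\[
F(X) = C(X, X^+, g_X), \qquad G(Y) = C(Y^-, Y, h_Y).
\]
Up to isomorphism these objects do not depend on the choices. Let $\cF$
and $\cG$ be the thick subcategories of $\per \gL$ generated by all the
$F(X)$ and by all the $G(Y)$ respectively. Finally, let
\[
E^n(X,Y) = \Hom^n_S(X \otimes_R M_1, Y) \oplus
\Hom^n_{R^{\op}}(M_2 \otimes_S Y^*, X^*).
\]
By functoriality this is a bimodule, with $\End_S(Y)$ acting on the left
and $\End_R(X)$ on the right.

\begin{prop} \label{p:glue}
An admissible decomposition has the following properties.
\begin{enumerate}
\item[(a)] The functors $\rho : \cF \to \per R$ and $\sigma : \cG \to
\per S$ are equivalences.
\item[(b)] $\Hom^*_{\gL}(\cG,\cF) = 0$.
\item[(c)] $\Hom^n_{\gL}(F(X),G(Y)) \simeq E^n(X,Y)$ as bimodules, where
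the endomorphism rings are identified by \textup{(a)}.
\item[(d)] $\cF$ and $\cG$ together generate $\per \gL$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The map $\Hom^*_S(X^+,X'^+) \to \Hom^*_S(X^+, X' \otimes M)$ is a
bijection onto the summand given by $M_1$, and the summand given by
$M_2$ vanishes by~\eqref{e:orth}. By Lemma~\ref{l:les}(b), $\rho$ is
bijective on $\Hom^*_{\gL}(F(X),F(X'))$. It is therefore fully faithful
on $\cF$, and it is essentially surjective since $\rho F(X) = X$. For
$\sigma$ the argument is the same, using~\eqref{e:gvee} and the second
half of~\eqref{e:orth}.

(b) For the pair $G(Y)$, $F(X)$, the middle map in Lemma~\ref{l:les}(a)
is
\[
\Hom^*_R(Y^-,X) \oplus \Hom^*_S(Y,X^+) \to \Hom^*_S(Y, X \otimes M).
\]
It sends the second summand bijectively onto $\Hom^*_S(Y, X \otimes
M_1)$. By~\eqref{e:gvee} it sends the first bijectively onto
$\Hom^*_S(Y, X \otimes M_2)$. So it is bijective, and
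$\Hom^*_{\gL}(G(Y),F(X))=0$.

(c) By~\eqref{e:dual} and~\eqref{e:orth},
\begin{equation} \label{e:acyclic}
Y^- \otimes_R M_1 \simeq \Hom^{\bullet}_{R^{\op}}((Y^-)^*, M_1)
\quad \text{is acyclic}.
\end{equation}
Also $\Hom^*_S(X^+, Y^- \otimes M_2) = 0$ by~\eqref{e:orth}. Hence
$\Hom^*_S(X^+, Y^- \otimes M) = 0$, and Lemma~\ref{l:les}(a) shows that
$(\rho,\sigma)$ is an isomorphism
\[
\Hom^n_{\gL}(F(X),G(Y)) \simeq \Hom^n_R(X,Y^-) \oplus \Hom^n_S(X^+,Y)
\simeq E^n(X,Y).
\]
If $\varphi$ is an endomorphism of $F(X)$, the same lemma gives
$(\rho(\varphi) \otimes 1) g_X = g_X \sigma(\varphi)$. Thus
$\sigma(\varphi)$ corresponds to the endomorphism $\rho(\varphi) \otimes
1$ of $X \otimes M_1$. Dually, for an endomorphism $\psi$ of $G(Y)$, the
map $\rho(\psi)^*$ corresponds to the endomorphism $1 \otimes
\sigma(\psi)^*$ of $M_2 \otimes Y^*$. The isomorphism therefore respects
both actions.

(d) Let $\cT$ be generated by $\cF$ and $\cG$, and take $X = S^-$.
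By~\eqref{e:acyclic} we have $X^+ \simeq 0$, so $i_!X \simeq F(X) \in
\cT$. The triangle $j_!S \to i_!X \to G(S)$ shows that $j_!S \in \cT$,
and hence $j_!R^+ \in \cT$. The triangle $j_!R^+ \to i_!R \to F(R)$ then
gives $i_!R \in \cT$. Thus $\gL = i_!R \oplus j_!S$ lies in $\cT$.
\end{proof}

The first two properties characterize the construction.

\begin{prop} \label{p:converse}
Let $\cF'$, $\cG'$ be thick subcategories of $\per \gL$ such that $\rho
: \cF' \to \per R$ and $\sigma : \cG' \to \per S$ are equivalences and
$\Hom^*_{\gL}(\cG',\cF')=0$. Then $M$ has an admissible decomposition
for which $\cF = \cF'$ and $\cG = \cG'$.
\end{prop}
\begin{proof}
By the assumption on $\rho$ and $\sigma$, there are generators $Z =
C(R,Y,g)$ of $\cF'$ and $Z' = C(X,S,h)$ of $\cG'$. Since
$\Hom^*_{\gL}(Z',Z)=0$, Lemma~\ref{l:les}(a) shows that $g : Y \to M$
and $h^{\vee} : X^* \to M$ induce an isomorphism of graded abelian
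groups
\[
H^*(Y) \oplus H^*(X^*) \xrightarrow{\sim} M .
\]
So $M = M_1 \oplus M_2$ as an abelian group. Here $M_1$ is an
$S$-submodule, identified by $g$ with the perfect complex $Y$, and $M_2$
is an $R$-submodule, identified by $h^{\vee}$ with the perfect complex
$X^*$.

Every $r \in R = \End_R(R)$ equals $\rho(\varphi)$ for an endomorphism
$\varphi$ of $Z$. Then $r g = g \sigma(\varphi)$, so $rM_1 \subseteq
M_1$. Dually, every $s \in S$ lifts to an endomorphism of $Z'$, so $M_2
s \subseteq M_2$. The decomposition is thus one of bimodules.

Since $\rho$ is bijective on $\Hom^*_{\gL}(Z,Z)$, Lemma~\ref{l:les}(b)
shows that the map $\Hom^*_S(M_1,M_1) \to \Hom^*_S(M_1,M)$ is bijective.
Hence $\Hom^*_S(M_1,M_2)=0$. Applying the lemma to $Z'$ and
using~\eqref{e:gvee} gives $\Hom^*_{R^{\op}}(M_2,M_1)=0$ in the same
way. The decomposition is therefore admissible, and $Z \simeq F(R)$, $Z'
\simeq G(S)$. These objects generate $\cF$ and $\cG$ by
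Proposition~\ref{p:glue}(a).
\end{proof}

\begin{rem}
When $M_2=0$, the objects $F(R)$ and $G(T)$ are the two summands of the
tilting complex of~\cite{Lad}. When $M_1=0$, one has $F(R)=e_R\gL$ and
the construction is of the type introduced in~\cite{APR}, see
also~\cite{AH,Li}. In general, neither $\cF$ nor $\cG$ is the image of
$i_!$ or of $j_!$.
\end{rem}

\section{Application to tilting complexes}
\label{sec:main}

\subsection{The main theorem}

A \emph{tilting complex} over $\gL$ is a generator $Z$ of $\per \gL$
with $\Hom^n_{\gL}(Z,Z)=0$ for $n \neq 0$. A \emph{tilting module} is a
module quasi-isomorphic to a tilting complex. We use Rickard's
theorem~\cite{Ric89} in the following form. Two rings are derived
equivalent if and only if their categories of perfect complexes are
triangle equivalent. Moreover, a tilting complex $Z$ gives an
equivalence $\per \End(Z) \to \per \gL$ which sends $\End(Z)$ to $Z$ and
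induces the identity on endomorphisms.

\begin{defn}
Let $\gL=(R,S,M)$ and $\gL'=(S',R',M')$. A triangle equivalence $\Phi :
\per \gL' \to \per \gL$ is a \emph{flip} if the functors
\[
\rho \Phi j_! : \per R' \to \per R, \qquad
\sigma \Phi i_! : \per S' \to \per S
\]
are equivalences.
\end{defn}

\begin{thm} \label{t:main}
For triangular matrix rings $\gL=(R,S,M)$ and $\gL'=(S',R',M')$, the
following are equivalent.
\begin{enumerate}
\item[(a)] There are an admissible decomposition $M = M_1 \oplus M_2$
and tilting complexes $U \in \per R$, $T \in \per S$ such that
$E^n(U,T)=0$ for $n \neq 0$ and, as triples,
\[
(S',R',M') \simeq \bigl(\End_S(T), \End_R(U), E^0(U,T)\bigr).
\]
\item[(b)] There is a flip $\per \gL' \to \per \gL$.
\end{enumerate}
In particular, \textup{(a)} implies that $\gL$ and $\gL'$ are derived
equivalent.
\end{thm}
\begin{proof}
Assume (a) and let $Z = G(T) \oplus F(U)$. By
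Proposition~\ref{p:glue}(a), $G(T)$ generates $\cG$ and $F(U)$ generates
$\cF$. Hence $Z$ generates $\per \gL$ by part (d). By parts (a), (b) and
(c),
\[
\Hom^n_{\gL}(Z,Z) \simeq
\begin{pmatrix} \Hom^n_S(T,T) & E^n(U,T) \\ 0 & \Hom^n_R(U,U)
\end{pmatrix},
\]
and for $n=0$ this is an isomorphism of rings. So $Z$ is a tilting
complex with endomorphism ring $\gL'$. The associated equivalence sends
$j_!(\per R')$ onto $\cF$ and $i_!(\per S')$ onto $\cG$, and is
therefore a flip.

Conversely, let $\Phi$ be a flip. The essential images of $\Phi j_!$ and
$\Phi i_!$ satisfy the assumptions of Proposition~\ref{p:converse}, so
they are the categories $\cF$ and $\cG$ of an admissible decomposition.
The complexes $U = \rho \Phi j_! R'$ and $T = \sigma \Phi i_! S'$ are
tilting, being the images of $R'$ and $S'$ under equivalences. By
Proposition~\ref{p:glue}(a), $\Phi j_! R' \simeq F(U)$ and $\Phi i_! S'
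\simeq G(T)$. Part (c) now identifies $E^n(U,T)$ with
$\Hom^n_{\gL'}(j_!R', i_!S')$, which is $M'$ for $n=0$ and zero
otherwise.
\end{proof}

\subsection{Applications}

Take $U=R$ and let $T$ be a tilting module. The complex $M_2 \otimes
T^*$ then computes $\Ext^*_S(T,M_2)$, and we get the following
statement. For $M_2=0$ it is~\cite[Theorem~4.5]{Lad}.

\begin{cor}
Let $M = M_1 \oplus M_2$ be admissible, let $T_S$ be a tilting module
and put $N = \Hom_S(T,M_2)$. If $\Ext^n_S(M_1,T)$, $\Ext^n_S(T,M_2)$ and
$\Ext^n_{R^{\op}}(N,R)$ vanish for all $n>0$, then
\[
\begin{pmatrix} R & M \\ 0 & S \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix}
\End_S(T) & \Hom_S(M_1,T) \oplus \Hom_{R^{\op}}(N,R) \\ 0 & R
\end{pmatrix}
\]
are derived equivalent.
\end{cor}

The choice $U=R$, $T=S[d]$ keeps both diagonal entries.

\begin{cor} \label{c:ext}
Let $M = M_1 \oplus M_2$ be admissible and let $d \geq 0$. If
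$\Ext^n_S(M_1,S)$ and $\Ext^n_{R^{\op}}(M_2,R)$ vanish for $n \neq d$,
then
\[
\begin{pmatrix} R & M \\ 0 & S \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix}
S & \Ext^d_S(M_1,S) \oplus \Ext^d_{R^{\op}}(M_2,R) \\ 0 & R
\end{pmatrix}
\]
are derived equivalent.
\end{cor}

Now let $k$ be a field and $D=\Hom_k(-,k)$. Bimodules over finite
dimensional $k$-algebras are taken to be finite dimensional, with $k$
acting centrally.

\begin{cor} \label{c:sym}
Let $R$, $S$ be symmetric $k$-algebras and $M = M_1 \oplus M_2$, where
$M_1$ is projective over $S$, $M_2$ is projective over $R$ and
$\Hom_S(M_1,M_2) = 0 = \Hom_{R^{\op}}(M_2,M_1)$. Then $(R,S,M)$ and
$(S,R,DM)$ are derived equivalent.
\end{cor}
\begin{proof}
Apply Corollary~\ref{c:ext} with $d=0$. The bimodule isomorphisms $S
\simeq DS$ and $R \simeq DR$ give $\Hom_S(M_1,S) \simeq DM_1$ and
$\Hom_{R^{\op}}(M_2,R) \simeq DM_2$.
\end{proof}

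\begin{exmp}
Let $R$, $S$ be connected symmetric algebras, each with at least two
simple modules. Choose simple modules $_RL$, $L'_S$ and nonzero
idempotents $e \in R$, $f \in S$ with $eL=0$ and $L'f=0$. Put
\[
M_1 = L \otimes_k fS, \qquad M_2 = Re \otimes_k L' .
\]
Then $\Hom_S(M_1,M_2)$ is a sum of copies of $L'f$ and
$\Hom_{R^{\op}}(M_2,M_1)$ is a sum of copies of $eL$. Both vanish, so
$(R,S,M)$ is derived equivalent to its mate.

The modules $L$ and $L'$ are not projective, and so have infinite
projective dimension. Hence $M$ is perfect neither over $R$ nor over
$S$. If $R \not\simeq S$, the two algebras are not isomorphic, since the
decomposition of each into two connected symmetric diagonal entries is
unique up to conjugation.
\end{exmp}

\section{Conditions on one side of the bimodule}
\label{sec:oneside}

After adjoining enough variables to $R$, every equivalence becomes a
flip. For such rings Theorem~\ref{t:main} is a criterion for derived
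equivalence itself.

\begin{prop} \label{p:big}
Let $R_0$, $S$, $S'$ be rings and let $_{R_0}M_S$ and $_{S'}M'_{R_0}$ be
bimodules. Let $I$ be a set of cardinality $\kappa >
\max(\aleph_0,|S|,|S'|)$ and let $R = R_0[x_{\iota} : \iota \in I]$,
with the variables acting as zero on $M$ and $M'$. Then every triangle
equivalence
\[
\Phi : \per (S',R,M') \to \per (R,S,M)
\]
is a flip, and its admissible decomposition has $M_2=0$. In particular,
if such an equivalence exists then $M \in \per S$.
\end{prop}
\begin{proof}
Let $Z = C(X,Y,g)$ be a perfect complex over $\gL=(R,S,M)$. We claim
that $|\End(Z)| < \kappa$ if and only if $X \simeq 0$. If $X \simeq 0$,
then $\End(Z) = \End_S(Y)$ has cardinality at most $\max(\aleph_0,|S|)$.

Suppose $X \not\simeq 0$. Being given by finitely many matrices, $X$ is
induced from a perfect complex $X_0$ over $R_0[x_{\iota} : \iota \in
I_0]$ for a finite set $I_0$. Then
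\[
\End_R(X) = \End(X_0)[x_{\iota} : \iota \notin I_0]
\]
with $\End(X_0) \neq 0$. So the variables outside $I_0$ act on $X$ as
$\kappa$ distinct endomorphisms. These lift to $Z$, because the elements
$x_{\iota}e_R$ are central in $\gL$. This proves the claim.

The same argument over $(S',R,M')$ shows that the objects with fewer
than $\kappa$ endomorphisms are those of $i_!(\per S')$. Hence $\Phi$
sends $i_!(\per S')$ onto $j_!(\per S)$, and $\sigma \Phi i_!$ is an
equivalence.

Let $\cF'$ be the essential image of $\Phi j_!$. Then
$\Hom^*_{\gL}(j_!S,\cF')=0$. By Lemma~\ref{l:les}(a), this says that $g$
is a quasi-isomorphism for every $C(X,Y,g)$ in $\cF'$. By
Lemma~\ref{l:les}(b), $\rho$ is fully faithful on $\cF'$. Its image
generates $\per R$, since $\cF'$ and $j_!S$ generate $\per \gL$ and
$\rho j_! = 0$. So $\Phi$ is a flip. Finally, $G(S) \in j_!(\per S)$
gives $S^- \simeq 0$, that is, $M_2=0$.
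\end{proof}

\begin{thm} \label{t:oneside}
Let $S$ be a ring, $T_S$ a tilting module, $S'=\End_S(T)$ and $M_S$ a
module. The following are equivalent.
\begin{enumerate}
\item[(a)] $M \in \per S$ and $\Ext^n_S(M,T)=0$ for all $n>0$.
\item[(b)] For every ring $R$ and every bimodule $_RN_S$ with $N_S
\simeq M \oplus T$, the rings $(R,S,N)$ and $(S',R,\Hom_S(N,T))$ are
derived equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
That (a) implies (b) is Ladkani's theorem. Assume (b). Let $R_0 = \bZ
\times \bZ[\varepsilon]/(\varepsilon^2)$ act on $N = M \oplus T$, with
the two idempotents acting as the two projections and $\varepsilon$ as
zero. Let $R = R_1 \times R_2$ be the ring obtained from $R_0$ in
Proposition~\ref{p:big}.

By that proposition and Theorem~\ref{t:main}, $N \in \per S$. Moreover,
there are tilting complexes $U = U_1 \oplus U_2$ over $R$ and $T'$ over
$S$, with $\End(U) \simeq R$ and $\End(T') \simeq S'$, such that
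$\Hom^*_S(U \otimes N, T')$ is the bimodule $\Hom_S(N,T)$ placed in
degree zero.

The centre of $\End(U_i)$ is isomorphic to $R_i$, since the centre is a
derived invariant~\cite{Ric89}. The rings $R_1$, $R_2$ have no
nontrivial idempotents and are not isomorphic. So the isomorphism
$\End(U) \simeq R$ respects the two factors. Writing $\bar{U}_i = U_i
\otimes_{R_i} \bZ$, we get isomorphisms of left $S'$-modules
\begin{equation} \label{e:two}
\Hom^*_S(\bar{U}_1 \otimes_{\bZ} M, T') \simeq \Hom_S(M,T), \qquad
\Hom^*_S(\bar{U}_2 \otimes_{\bZ} T, T') \simeq S',
\end{equation}
with both right hand sides in degree zero.

The perfect complex $\Hom^{\bullet}(U_i,U_i)$ over the commutative ring
$R_i$ has no cohomology in positive degrees, and this persists after
tensoring with $\bZ$. So $\Hom^n_{\bZ}(\bar{U}_i,\bar{U}_i)=0$ for
$n>0$. A complex of abelian groups is the sum of its shifted
cohomologies, so the cohomology of $\bar{U}_i$ is free and lies in one
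degree. As $\bar{U}_i$ generates $\per \bZ$, we have $\bar{U}_i \simeq
\bZ^{r_i}[d_i]$ with $r_i \geq 1$.

Let $\varphi : T^{r_2}[d_2] \to T'$ correspond to $1 \in S'$
in~\eqref{e:two}. Then $\Hom^*_S(\varphi,T')$ is bijective. Since $T'$
generates $\per S$, the map $\varphi$ is an isomorphism. The first
formula in~\eqref{e:two} now shows that $\Ext^n_S(M,T)$ is nonzero for
at most one $n$, and that if there is such an $n$ then $\Hom_S(M,T) \neq
0$. That $n$ must therefore be zero.
\end{proof}

By Proposition~\ref{p:big}, the summand $T$ in (b) is not needed to
deduce that $M$ is perfect. It is needed for the vanishing of the
extension groups.

\begin{exmp}
Let $S$ be the $k$-algebra with radical square zero and quiver $1 \to 2
\to 3 \to 4$. Denote its simple modules by $L_i$ and their projective
covers by $P_i$, so that $\rad P_i = L_{i+1}$ for $i<4$. The derived
Nakayama functor $\nu$ is an autoequivalence of $\per S$ with $X^*
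\simeq D\nu X$. It satisfies $\nu P_1 = L_1$ and $\nu P_i = P_{i-1}$ for
$i>1$.

For $M = L_3 \simeq (P_4 \to P_3)$ we find
\[
\nu M \simeq (P_3 \to P_2), \qquad
\nu^3 M \simeq (P_1 \to L_1) \simeq L_2[1].
\]
Hence $\Hom_S(M,S) \simeq DL_2$ and $\Ext^1_S(M,S) \simeq DL_4 \neq 0$.
The tilting complex $T' = \nu^{-2}S[1]$ has endomorphism algebra $S$,
and $\Hom^*_S(M,T')$ is $DL_2$ in degree zero. Any ring $R$ acting on
$M$ acts through $\End_S(M)=k$. Theorem~\ref{t:main}, applied to $U=R$
and $T'$, thus shows that $(R,S,M)$ is derived equivalent to
$(S,R,\Hom_S(M,S))$ for every such $R$.
\end{exmp}

\section{Mates and global dimension}
\label{sec:mates}

Throughout this section the field $k$ is algebraically closed, algebras
and modules are finite dimensional, and equivalences are $k$-linear.

\begin{thm} \label{t:mates}
For algebras $R$ and $S$, the following are equivalent.
\begin{enumerate}
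\item[(a)] At least one of $R$, $S$ has finite global dimension.
\item[(b)] For every bimodule $_RM_S$, the algebras $(R,S,M)$ and
$(S,R,DM)$ are derived equivalent.
\end{enumerate}
\end{thm}

That (a) implies (b) is~\cite[Theorem~4.9, Remark~4.10]{Lad}. The
example in~\cite{Lad} uses Cartan matrices, but these cannot prove the
converse, because they agree whenever $R=S$ is local. We shall instead
put a grading on $M$ and transport it through a hypothetical
equivalence. High syzygies then show that the order of the degrees is
preserved, and Hochschild cohomology shows that it cannot be.

\subsection{Gradings}

All gradings are by $\bZ$, and $X\langle d \rangle$ is $X$ with its
degrees raised by $d$. Over a graded algebra the radical is homogeneous,
simple and projective modules can be graded, and an indecomposable
graded module stays indecomposable when the grading is
forgotten~\cite{GG}. A grading of a triangular matrix algebra is always
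assumed to put the two diagonal idempotents in degree zero.

For a graded vector space $V$, put $[V] = \sum_d (\dim V_d) q^d$. For $p
\in \bZ[q,q^{-1}]$, put $\bar{p}(q) = p(q^{-1})$, and let $\|p\|$ be the
sum of the absolute values of the coefficients.

The transport of gradings along derived equivalences comes from the work
of Huisgen-Zimmermann and Saor\'{\i}n~\cite{HS} and of
Rouquier~\cite{Rou}. We include a proof of the form that we need.

\begin{lem} \label{l:transfer}
Let $\gL$ be a graded algebra which is derived equivalent to $\Gamma =
(A,B,N)$. Then $\Gamma$ has a grading with the following properties.
\begin{enumerate}
\item[(a)] There is an equivalence $\Phi : \cD^b(\gr \gL) \to \cD^b(\gr
\Gamma)$ which commutes with $\langle 1 \rangle$, identifies the perfect
complexes, and lifts an equivalence $\cD^b(\modf \gL) \to \cD^b(\modf
\Gamma)$.
\item[(b)] $[\HH^1(\gL)] = [\HH^1(\Gamma)]$.
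\end{enumerate}
\end{lem}
\begin{proof}
We first show that a perfect complex $(Z,\partial)$ over $\gL$ with
$\Hom^1(Z,Z)=0$ can be graded. Choose gradings on its terms. The group
$\mathbf{G} = \prod_n \Aut_{\gL}(Z^n)$ acts on the variety of all
differentials on these terms. Tangent vectors to this variety at
$\partial$ are chain maps $Z \to Z[1]$, and the null-homotopic ones are
tangent to the orbit. So the orbit of $\partial$ is open.

Let $\lambda \in k^{\times}$ act on elements of degree $i$ by
$\lambda^i$. This extends the action to $\mathbf{G} \rtimes k^{\times}$.
The $\lambda$ that preserve the orbit form an open subgroup of
$k^{\times}$, hence the whole group. Thus the stabilizer of $\partial$
maps onto $k^{\times}$, and so does a maximal torus of it. The
stabilizer therefore contains a one-parameter subgroup lifting $\lambda
\mapsto \lambda^c$ for some $c>0$. Its weight spaces $Z_{(i)}$ are
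stable under $\partial$ and satisfy $Z_{(i)}\gL_j \subseteq Z_{(i+cj)}$.
Placing $Z_{(i)}$ in degree $\lfloor i/c \rfloor$ grades $Z$.

Now let $Z$ be a tilting complex with $\End(Z) = \Gamma$, and grade the
two summands given by the diagonal idempotents. This grades $\Gamma$, as
well as the truncation $\cE = \tau_{\leq 0}\Hom^{\bullet}_{\gL}(Z,Z)$,
and the quasi-isomorphism $\cE \to \Gamma$ is homogeneous. The two-sided
tilting complex $\Theta = \Gamma \otimes^{\mathbf{L}}_{\cE} Z$
(see~\cite{Kel,Ric91}) and its inverse $\Theta^{\vee} =
\mathbf{R}\!\Hom_{\gL}(\Theta,\gL)$ are then complexes of graded
bimodules. The canonical isomorphisms $\Theta^{\vee}
\otimes^{\mathbf{L}}_{\Gamma} \Theta \simeq \gL$ and $\Theta
\otimes^{\mathbf{L}}_{\gL} \Theta^{\vee} \simeq \Gamma$ are homogeneous.

Hence $\Phi = - \otimes^{\mathbf{L}}_{\gL} \Theta^{\vee}$ satisfies (a).
The functor $\Theta \otimes^{\mathbf{L}}_{\gL} -
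\otimes^{\mathbf{L}}_{\gL} \Theta^{\vee}$ is an equivalence of the
derived categories of graded bimodules. It commutes with $\langle 1
\rangle$ and sends $\gL$ to $\Gamma$, which gives (b).
\end{proof}

\begin{lem} \label{l:HH}
If $\Gamma=(A,B,N)$ is graded and $\End(N)$ is the space of bimodule
endomorphisms of $N$, then $\| [\HH^1(\Gamma)] - [\End(N)] \|$ is
bounded by a constant depending only on the ungraded algebras $A$ and
$B$.
\end{lem}
\begin{proof}
Up to an inner derivation, every derivation of $\Gamma$ kills the
diagonal idempotents, and so preserves $A$, $B$ and $N$. Those vanishing
on $A$ and $B$ are the bimodule endomorphisms of $N$. This gives an
exact sequence of graded vector spaces
\[
\HH^0(A) \oplus \HH^0(B) \to \End(N) \to \HH^1(\Gamma) \to
\HH^1(A) \oplus \HH^1(B),
\]
which is part of the long exact sequence of~\cite{MP}. The bound
follows.
\end{proof}

\subsection{Syzygies}

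For $Z \in \cD^b(\gr \Gamma)$, let $\cT(Z)$ be the thick subcategory
generated by $Z$ and all graded perfect complexes. It need not be stable
under $\langle 1 \rangle$. The next lemma splits a summand off a syzygy,
much as one does over local rings with a decomposable maximal
ideal~\cite{NT}.

\begin{lem} \label{l:syz}
Let $\Gamma=(A,B,N)$ be graded and basic. Let $s_A$ and $t_B$ be simple
modules, placed in degree zero, with $s$ of infinite injective
dimension. Suppose that
\[
N = (Ds \otimes_k W \otimes_k t) \oplus N_0
\]
as graded bimodules, for a graded vector space $W$. If $Z \in \cD^b(\gr
\Gamma)$ generates $\cD^b(\modf \Gamma)$ after forgetting the grading,
then there is an integer $j$ such that $t\langle j+d \rangle \in \cT(Z)$
whenever $W_d \neq 0$.
\end{lem}
\begin{proof}
The ungraded groups $\Hom^n_{\Gamma}(Z,s)$ are nonzero for infinitely
many $n>0$. Otherwise, since $Z$ is a generator, the groups
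\[
\Ext^n_{\Gamma}(A/\rad A, s) = \Ext^n_A(A/\rad A, s)
\]
would vanish for large $n$, and $s$ would have finite injective
dimension.

Let $(P,\partial)$ be the minimal graded projective resolution of $Z$.
We can thus choose $n$ so that $P$ is exact in degrees $\leq -n$ and the
top of $P^{-n}$ contains $s\langle j \rangle$ for some $j$. The kernel
$K$ of $\partial : P^{-n} \to P^{-n+1}$ lies in $\cT(Z)$.

Put $I = Ds \otimes W \otimes t$ and $J_0 = \rad A \oplus N_0 \oplus
\rad B$. These are two-sided ideals of $\Gamma$. The radical of $\Gamma$
is $J = J_0 \oplus I$, and $JI=0$. By minimality,
\[
K \subseteq P^{-n}J = P^{-n}J_0 \oplus P^{-n}I, \qquad
\partial(P^{-n}I) \subseteq P^{-n+1}JI = 0 .
\]
So $P^{-n}I$ is a direct summand of $K$. It has $W \otimes t\langle j
\rangle$ as a direct summand, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mates}}

Suppose that $R$ and $S$ both have infinite global dimension. Forming
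the mate is compatible with Morita equivalence, so we may assume that
they are basic.

\subsubsection{The bimodule}
Choose a simple left $R$-module $L_1$ and a simple right $S$-module
$L_2$, both of infinite injective dimension, and let $L = L_1 \otimes_k
L_2$. We need a non-simple indecomposable bimodule $Q$ such that the
numbers
\[
\alpha = \dim \Hom(L,Q), \qquad \beta = \dim \Hom(Q,L)
\]
satisfy $\alpha - \beta = \pm 1$. Here and below, $\Hom$ and $\End$ of
bimodules refer to bimodule maps.

Since $L_i$ is not injective, it is the socle of a module
$\widehat{L}_i$ of length two. If the top of $\widehat{L}_1$ is not
$L_1$, take $Q = \widehat{L}_1 \otimes L_2$. Otherwise, if the top of
$\widehat{L}_2$ is not $L_2$, take $Q = L_1 \otimes \widehat{L}_2$. In
these cases $(\alpha,\beta)=(1,0)$. In the remaining case take
\[
Q = \widehat{L}_1 \otimes L_2 + L_1 \otimes \widehat{L}_2 \subseteq
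\widehat{L}_1 \otimes \widehat{L}_2 .
\]
It has socle $L$ and top $L^2$, so $(\alpha,\beta)=(1,2)$.

Let $u = 1+q+q^3$, and for $m \geq 1$ let $V$ be a graded vector space
with $[V] = mu$. Put
\[
M = (L \otimes V) \oplus Q, \qquad \gL=(R,S,M), \qquad \Gamma=(S,R,DM),
\]
and grade $\gL$ by placing $R$, $S$, $L$ and $Q$ in degree zero. We show
that $\gL$ and $\Gamma$ are not derived equivalent when $m$ is large.

Suppose that they are, and take the grading on $\Gamma$ and the functor
$\Phi$ of Lemma~\ref{l:transfer}. Decomposing $DM$ into indecomposable
graded bimodules gives
\[
DM = (\ell \otimes W) \oplus Q',
\]
where $\ell$ and $Q'$ are graded versions of $DL$ and $DQ$, and $W$ is a
graded vector space of dimension $3m$.

\subsubsection{The degrees of $W$}
Let $\Sigma = \{0,1,3\}$ and let $X = \gL/\rad \gL$, in degree zero.
Consider the graded $\gL$-modules $K$ for which $Ke_R$ lies in degree
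zero and $Ke_S$ lies in degrees from $\Sigma$. This class contains $X$
and is closed under projective covers and submodules. So all terms of
the minimal resolution of $X$ are generated in degrees from $\Sigma$.

It follows that every $Y \in \cT(X)$ has the following property.
\begin{quote}
For all sufficiently large $n$, the term in degree $-n$ of the minimal
resolution of $Y$ is generated in degrees from $\Sigma$.
\end{quote}
Indeed, the property says that for large $n$ there are no nonzero graded
morphisms $Y \to X\langle d \rangle[n]$ with $d \notin \Sigma$. It
therefore defines a thick subcategory, which contains $X$ and the
perfect complexes.

Apply Lemma~\ref{l:syz} to $\Gamma$ and $Z = \Phi X$, with $s = L_2$ and
$t = DL_1$. For $Y = \Phi^{-1}t$ we obtain an integer $j$ such that
$Y\langle j+d \rangle \in \cT(X)$ whenever $W_d \neq 0$. The module $t$
has infinite projective dimension over $R$, hence over $\Gamma$, so $Y$
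is not perfect. Choose a nonzero term sufficiently far out in its
minimal resolution, and let $j'$ be a degree occurring in the top of
this term. Then $j'+j+d \in \Sigma$ whenever $W_d \neq 0$.

After shifting $\ell$ and $W$ in opposite directions, we may therefore
assume that
\[
w = [W] = w_0 + w_1 q + w_3 q^3, \qquad w_0+w_1+w_3 = 3m .
\]

\subsubsection{Hochschild cohomology}
Put $a = [\Hom(\ell,Q')]$ and $b = [\Hom(Q',\ell)]$. These have
non-negative coefficients. Since $D$ is a duality, $a(1)=\beta$ and
$b(1)=\alpha$. We have
\begin{align*}
[\End(M)] &= m^2 u\bar{u} + m\alpha\bar{u} + m\beta u + [\End(Q)], \\
[\End(DM)] &= w\bar{w} + a\bar{w} + bw + [\End(Q')].
\end{align*}
By Lemmas~\ref{l:transfer}(b) and~\ref{l:HH}, the Laurent polynomial
\[
\Delta = (m^2 u\bar{u} + m\alpha\bar{u} + m\beta u)
- (w\bar{w} + a\bar{w} + bw)
\]
satisfies $\|\Delta\| = O(1)$. Here and below the implied constants
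depend only on $R$, $S$ and $Q$.

The constant term of $\Delta$ gives
\[
\sum_{d \in \Sigma} (w_d - m)^2 = \sum_{d \in \Sigma} w_d^2 - 3m^2 =
O(m),
\]
so $\|w - mu\| = O(\sqrt{m})$. Next, with $p = b - \bar{a}$,
\[
\bar{\Delta} - \Delta = pw - \bar{p}\bar{w} +
m(\alpha-\beta)(u - \bar{u}).
\]
Since $\|p\| \leq 3$, replacing $w$ by $mu$ changes the right hand side
by $O(\sqrt{m})$ in norm. Thus $r = p + \alpha - \beta$ satisfies
\[
m \, \| ru - \bar{r}\bar{u} \| = O(\sqrt{m}).
\]
The coefficients of $r$ are integers, so $ru = \bar{r}\bar{u}$ once $m$
is large.

A Laurent polynomial invariant under $q \mapsto q^{-1}$ has derivative
zero at $q=1$. As $u(1)=3$ and $u'(1)=4$, we get $3r'(1) + 4r(1) = 0$,
so $3$ divides $r(1)$. But $r(1) = 2(\alpha-\beta) = \pm 2$. This
contradiction completes the proof. \qed

\section{Concluding remarks}
\label{sec:remarks}

\subsection{The orthogonality conditions}

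By Theorem~\ref{t:main}, orthogonality is necessary for the existence of
a flip. If it is dropped from Corollary~\ref{c:sym}, there may be no
derived equivalence at all. As in~\cite[Section~5.2]{Lad}, we use the
fact that derived equivalent algebras have Cartan matrices congruent
over $\bZ$.

\begin{exmp}
Let $R=k[x]/(x^2)$ and $S=k[y]/(y^7)$. Let $M_1=S$ with $x$ acting as
zero and $M_2=R$ with $y$ acting as zero. All assumptions of
Corollary~\ref{c:sym} hold except orthogonality. The Cartan matrices of
$(R,S,M_1 \oplus M_2)$ and of its mate are
\[
\begin{pmatrix} 2 & 0 \\ 9 & 7 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} 7 & 0 \\ 9 & 2 \end{pmatrix}.
\]
The quadratic form of the first is $(2a+7b)(a+b)$. On $\bZ^2$ it takes
the value $2$ only at $\pm(1,0)$ and the value $7$ only at $\pm(0,1)$. A
congruence to the second matrix would therefore interchange the two
basis vectors up to sign. Such a change of basis produces an upper
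triangular matrix, so the matrices are not congruent.
\end{exmp}

\subsection{Equivalences that are not flips}

Theorem~\ref{t:main} treats a single triple and equivalences of a
prescribed form. Theorems~\ref{t:oneside} and~\ref{t:mates} treat
arbitrary equivalences, but for families of triples. We have not
determined when a single triple is derived equivalent to its mate by an
arbitrary equivalence.

Any answer must allow for coincidences. For $R=S=k[x]/(x^2)$ and $M=k$,
the algebra is isomorphic to its mate, although $M$ has no admissible
decomposition. The following question excludes this coincidence, and we
do not know its answer. Let $R$, $S$ be connected symmetric algebras
that are not derived equivalent, and suppose that $(R,S,M^n)$ is derived
equivalent to its mate for all $n \geq 1$. Must $M$ have an admissible
decomposition? The converse holds by Corollary~\ref{c:sym}.

\end{document}
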